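\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Collapsing minimal disks in smooth normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that solutions to Plateau's problem in a finite-dimensional normed space can collapse a nondegenerate continuum to a point, even when the norm is smooth, uniformly convex and arbitrarily close to Euclidean. This settles the Finsler case of a question of Lytchak and Wenger, which the singular examples of Creutz and Romney left open. In our example, one smooth Jordan curve bounds solutions whose branch sets realize every nondegenerate planar cell-like set. All solutions have the same image. It is a calibrated embedded disk that is smooth except at one point, where its area density is infinite.
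\end{abstract}

\maketitle

\section{Introduction}

\subsection{Branch sets in normed spaces}
In Euclidean space, a conformally parametrized disk of least area is an immersion in its interior, apart from isolated branch points. The same holds in Riemannian manifolds, and Stadler \cite{Sta} proved a topological version in CAT(0) spaces. The existence of least-area disks is known much more widely. Lytchak and Wenger \cite{LW17} solved Plateau's problem in proper metric spaces and showed that solutions are continuous when the space satisfies a quadratic isoperimetric inequality. Following them, we measure area by the Hausdorff $2$-measure, counted with multiplicity. A \emph{solution to Plateau's problem} is a Sobolev disk spanning a given Jordan curve that has least area, and least energy among such disks. Its \emph{branch set} consists of the points of the open disk $\D$ near which it is not injective.

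Normed spaces and Finsler manifolds are the basic non-Riemannian examples in this theory. In them, flat disks minimize area by a theorem of Burago--Ivanov \cite{BI12}, and solutions were studied through parametric integrals in \cite{OvdM14,PvdM}. Control of the branch set was obtained under restrictive hypotheses on the metric and the boundary curve \cite{OvdM15}.

In a general metric space a solution may be constant on a whole disk \cite[Example 11.3]{LW18}. Lytchak and Wenger asked whether such behavior is possible when the isoperimetric constant is less than $(2\pi)^{-1}$ \cite[Question 11.4]{LW18}. Creutz \cite{Cre} proved that every finite-dimensional normed space lies below this threshold, and pointed out that the question offered a route to controlling Finsler branch sets. Creutz and Romney \cite{CR} closed that route. They constructed singular surfaces, with isoperimetric constant arbitrarily close to $(4\pi)^{-1}$, in which solutions collapse a continuum. In their examples the collapse takes place at a singular point of the ambient space, so the problem for normed spaces and Finsler manifolds remained. Our main result resolves it.

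We call a norm \emph{smooth and uniformly convex} if its square is $C^\infty$ with positive definite Hessian away from the origin.

\begin{thm}\label{thm:main}
For every $\Lambda>1$ there are an integer $n$, a smooth and uniformly convex norm on $\R^n$ with $|\cdot|\le\|\cdot\|\le\Lambda|\cdot|$, and a smooth Jordan curve $\Gamma\subset\R^n$, such that every solution to Plateau's problem for $\Gamma$ in $(\R^n,\|\cdot\|)$ is constant on a nondegenerate continuum in $\D$.
\end{thm}

This space has isoperimetric constant at most $\Lambda^2/(4\pi)$. Hence Theorem~\ref{thm:main} contains \cite[Theorem 1.1]{CR}, with a flat reversible Finsler manifold in place of a singular surface.

\subsection{The minimizing surface}
We can describe all solutions in the example. A planar set is \emph{cell-like} if it is a nonseparating continuum.

\begin{thm}\label{thm:surface}
In Theorem~\ref{thm:main} one can arrange that $\Gamma$ bounds a topological disk $\Sigma$, with $0\in\Sigma\setminus\Gamma$, that has the following properties.
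\begin{enumerate}[label=(\roman*)]
\item $\Sigma\setminus\{0\}$ is a smooth embedded surface, calibrated by a constant $2$-form.
\item For some $\delta\in(0,1)$, the area $\mathcal H^2(\Sigma\cap B(0,R))$ is comparable to $R^{2-\delta}$ as $R\to0$.
\item Every solution $u$ has image $\Sigma$. The fiber $u^{-1}(0)$ is a nondegenerate cell-like set, and $u$ is injective on $\D\setminus u^{-1}(0)$.
\end{enumerate}
\end{thm}

By (i), $\Sigma$ minimizes area among oriented surfaces of every genus, and among integral currents. The exact monotonicity formula is known to be special to the Euclidean area integrand; see \cite{DR}. By (ii), even an upper bound for density ratios fails for two-dimensional Hausdorff area minimizers.

\begin{cor}\label{cor:branch}
For the norm and curve of Theorem~\ref{thm:surface}, every nondegenerate cell-like subset of $\R^2$ is homeomorphic to the branch set of a solution. Some solution is constant on a nonempty open set. Its intrinsic minimal disk, in the sense of \cite{LW18}, is not doubling, not Ahlfors $2$-regular, and not quasiconformally equivalent to $\overline\D$.
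\end{cor}

Two other constructions are related to ours. Iwaniec, Verchota and Vogel \cite{IVV} found nonconstant quasiregular curves in $\R^4$ that vanish on a half-plane; see also \cite{HPP}. The distortion inequality for such curves gives area minimality only up to a factor. Guerra and Tione \cite{GT} recently constructed a Lipschitz, non-$C^1$ minimizer of a smooth strongly polyconvex functional in two variables, using a spiral ansatz of Kirchheim and \v Sver\'ak. Like them, we begin with a compact family of tangent planes and build the functional around it. Here, however, the integrand cannot be chosen freely, since it must be the Hausdorff area of a norm. Most of our work goes into this constraint.

Our proof is specific to the Hausdorff area and gives no useful bound on the dimension.

\begin{ques}
What is the least dimension of a smooth and uniformly convex normed space in which a solution to Plateau's problem collapses a nondegenerate continuum?
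\end{ques}

\subsection{Outline of the proofs}
Up to bounded distortion, $\Sigma\setminus\{0\}$ is the exterior $\{r\ge1\}$ of a disk in the hyperbolic plane, with lengths multiplied by $e^{-r/\delta}$. This annulus has finite modulus and its ideal boundary is sent to the origin, which is the reason for the collapse. After passing to a closed hyperbolic surface, the annulus becomes part of a leaf of a foliation in a compact region of a $4$-manifold $M$. For small $\delta$, the leaves locally resemble the universal cover of the punctured plane.

We map $M$ into a Euclidean space with a $2$-form $\omega$. In each resulting tangent plane we prescribe a unit circle enclosing $\omega$-area $\pi$. The unit ball is a smoothing of the convex hull of these circles and a slightly smaller round ball.

We must first find strict supporting functionals along the circles that are compatible with $\omega$. In Euclidean geometry, the obstruction to this is the Gauss equation. We use circles of radius $(1-2\eps h(\alpha))^{1/2}$, where $\alpha$ is the angle to the radial direction. When $h'$ is concentrated near $\alpha=0$ with profile $g$, the obstruction disappears provided that
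\[
\int_0^\infty (ug'-g)^2\,du<3\int_0^\infty g^2\,du .
\]
The factor $3$ comes from the second derivative of the Hausdorff Jacobian. By the sharp Hardy inequality, the ratio of the two integrals can be brought arbitrarily close to $9/4$. The construction lives in this gap.

We must then show that no central section of the convex hull has $\omega$-area greater than $\pi$. We represent the vectors of a competing plane by measures on the prescribed circles. Since the plane is linear, the base points of these measures are distributed almost independently of the direction. A variance estimate then forces them to be a single point.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:transport} contains three lemmas on a transport equation. In Section~\ref{sec:construction} we construct the tangent planes and supporting functionals, and in Section~\ref{sec:norm} the norm. The results stated above are proved in Section~\ref{sec:proofs}.

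\section{Preliminaries}\label{sec:prelim}

We write $e_\tau=(\cos\tau,\sin\tau)$ and $n_\tau=e_{\tau+\pi/2}$. The mean over $\tau\in\mathbb S^1=\R/2\pi\mathbb Z$ is denoted by $\av{\cdot}$, and $|\sigma-\tau|$ is the distance in $\mathbb S^1$. Euclidean norms are denoted by $|\cdot|$.

\subsection{Plateau's problem and calibrations}
Let $V$ be a finite-dimensional normed space with unit ball $B$. The Hausdorff Jacobian of an injective linear map $L\colon\R^2\to V$ is
\[
\mathbf J(L)=\frac{\pi}{\mathcal L^2(L^{-1}B)}=\av{\|Le_\tau\|^{-2}}^{-1},
\]
and $\mathbf J(L)=0$ if $L$ is not injective. A map $u\in W^{1,2}(\D,V)$ has area $\Area(u)=\int\mathbf J(du)$ and energy $\int\|du\|^2$, where $\|du\|$ is the operator norm. It \emph{spans} a smooth Jordan curve $\Gamma$ if its trace is a monotone parametrization of $\Gamma$. By \cite{LW17}, solutions to Plateau's problem for $\Gamma$ exist. Each is continuous on $\overline\D$ and satisfies
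\begin{equation}\label{eq:qc}
\max_\tau\|du(e_\tau)\|\le\sqrt2\,\min_\tau\|du(e_\tau)\|\quad\text{almost everywhere.}
\end{equation}

If $u$ is continuous on $\overline\D$ and spans $\Gamma$, then
\begin{equation}\label{eq:stokes}
\int_\D u^*d\alpha=\int_\Gamma\alpha
\end{equation}
for every smooth $1$-form $\alpha$, with $\Gamma$ oriented by $u$. Indeed, approximate the harmonic extension of the trace by its dilations, and the remainder by test functions. This gives smooth maps that converge to $u$ uniformly and in $W^{1,2}$, with boundary curves of bounded length.

For a constant $2$-form $\omega$, put $\omega(L)=\omega(L_1,L_2)$, where $L_1,L_2$ are the columns of $L$. We call $\omega$ a \emph{calibration} if $|\omega(L)|\le\mathbf J(L)$ for all $L$. Equivalently, $B\cap\Pi$ has $\omega$-area at most $\pi$ for every linear $2$-plane $\Pi$. The plane is \emph{calibrated} if equality holds.

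The Blaschke--Santal\'o inequality \cite{Sch} states that the areas of a symmetric planar convex body and its polar have product at most $\pi^2$. Consequently, if $B\cap\Pi$ has $\omega$-area at least $\pi$, then there are unit vectors
\begin{equation}\label{eq:santalo}
v_1,v_2\in\Pi\quad\text{with}\quad\omega(v_1,v_2)\ge1 .
\end{equation}
Otherwise $B\cap\Pi$ would lie in the interior of its polar with respect to $\omega$.

\subsection{Logarithmic coordinates}
Write points of $\R^4$ as $x=(t,\theta,y)$ with $y\in\R^2$, and put $w=(t,\theta)$ and $z=e^te_\theta$. Then $(z,y)$ are local coordinates, and $z=e_0$ at $x=0$. The symbols $\nabla=(\partial_1,\partial_2)$ and $\dv$ refer to $z$. Put $D_\sigma=e_\sigma\cdot\nabla$ and $D_\sigma^\perp=n_\sigma\cdot\nabla$, so that
\[
D_\sigma(e^tU)=\cos(\sigma-\theta)(U+U_t)+\sin(\sigma-\theta)U_\theta .
\]
Bounds on derivatives refer to the coordinates $x$. We fix an even cutoff function $\zeta\colon\R^4\to[0,1]$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$.

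A smooth family $\psi_\tau$ of functions or linear functionals is \emph{odd} if $\psi_{\tau+\pi}=-\psi_\tau$. It is \emph{null} if it is odd and $\av{\psi_\tau e_\tau}=0$. A null family of functions satisfies $\av{D_\tau\psi_\tau}=0$. A null family of functionals satisfies $\av{\psi_\tau(Le_\tau)}=0$ for every linear map $L$.

For a function $\chi$ on $\R^4$, define
\[
F[\chi]=\chi z+z_2(\chi_\theta,-\chi_t),\qquad
k[\chi]=\chi-\tfrac12\sin^2\theta\,(\chi_{tt}+\chi_{\theta\theta}).
\]
Differentiation gives $\dv F[\chi]=2k[\chi]$. The function
\[
\kappa_0(x)=\bigl(\sqrt{1+|w|^2}-1\bigr)^2+|y|^2
\]
is convex and comparable to $\min(|w|^4,|w|^2)+|y|^2$.

\begin{lemm}\label{lem:P}
There are $a,R_0>0$ with the following property. If
\[
P_0=at^2+\theta^2+|y|^2,\qquad P_1=-\frac{at^2}{1+t^2}\,\zeta(x/R_0),\qquad P=P_0+P_1,
\]
then $\kappa:=k[P]$ is comparable to $\kappa_0$.
\end{lemm}

\begin{proof}
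Put $A(t)=at^4/(1+t^2)$. For $|x|\le R_0$,
\[
\kappa=\theta^2-\sin^2\theta+A-\tfrac12A''\sin^2\theta+|y|^2 .
\]
We have $\theta^2-\sin^2\theta\ge\frac13\sin^4\theta$ and $(A'')^2\le CaA$. For small $a$, therefore,
\[
\tfrac12|A''|\sin^2\theta\le\tfrac16\sin^4\theta+\tfrac38(A'')^2\le\tfrac12(\theta^2-\sin^2\theta+A).
\]
Elsewhere $\kappa=P_0+O(1)$ uniformly in $R_0\ge1$, so any large $R_0$ will do.
\end{proof}

We fix $P$ from now on. Constants that depend only on $P$ are called \emph{absolute}.

\section{The transport equation}\label{sec:transport}

We need to solve equations of the form $D_\tau\psi_\tau=E_\tau$ with $\psi$ null. We do so exactly for polynomials, and then approximately in the large.

\begin{lemm}\label{lem:poly}
Let $E_\tau(q,y)$ be a homogeneous polynomial of degree $j\ge0$ on $\R^2\times\R^2$ whose coefficients are smooth $\pi$-periodic functions of $\tau$ with mean zero. There is a null family $Q_\tau$ of homogeneous polynomials of degree $j+1$ with $e_\tau\cdot\nabla_qQ_\tau=E_\tau$. On coefficients, $E\mapsto Q$ can be taken to be multiplication by a fixed smooth matrix plus a fixed integral operator with smooth kernel.
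\end{lemm}

\begin{proof}
The odd family $Q^0_\tau=\int_{-q\cdot e_\tau}^0E_\tau(q+se_\tau,y)\,ds$ solves the equation. The field $G=2\av{Q^0_\tau e_\tau}$ has divergence $2\av{E_\tau}=0$. Hence $G=(\partial_{q_2}H,-\partial_{q_1}H)$ for a homogeneous polynomial $H$. Since powers of linear forms span the polynomials in $q$, we can write $H=\av{H_\tau(n_\tau\cdot q,y)}$, with homogeneous polynomials $H_\tau$ depending smoothly on $\tau$ and linearly on $G$. Then $G=\av{H'_\tau e_\tau}$, where the prime differentiates the first argument. Subtract the odd part of $\frac12H'_\tau(n_\tau\cdot q,y)$ from $Q^0_\tau$.
\end{proof}

\begin{lemm}\label{lem:approx}
For every $\eta>0$ there is $R_\eta$ with the following property. Let $E\colon\R^4\to\mathbb C$ be smooth, with derivatives of orders $0,\dots,5$ bounded by $1+|x|$. Then there is a null family $\psi_\tau$, supported in $\{|x|\le R_\eta\}$, such that $\|\psi_\tau\|_{C^{10}}\le R_\eta$ and
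\[
|D_\tau\psi_\tau-\re(Ee^{2i\tau})|\le\eta\kappa .
\]
\end{lemm}

\begin{proof}
Put $\alpha=\tau-\theta$ and $\psi_\tau=e^t\Psi(x,\alpha)$. Then $D_\tau\psi_\tau$ equals
\[
\mathcal D\Psi=\cos\alpha\,(\Psi+\Psi_t)+\sin\alpha\,(\Psi_\theta-\Psi_\alpha),
\]
and $\psi$ is null exactly when $\Psi$ is null in $\alpha$. Absorbing $e^{2i\theta}$ into $E$, we must approximate $\re(Ee^{2i\alpha})$. Let $\partial_*=\sin\alpha\,\partial_\alpha$, and let $\|\cdot\|_*$ be the supremum of $(1+|x|^2)^{-1}|\partial_x^i\partial_*^j(\cdot)|$ over all $(x,\alpha)$ and $|i|+j\le4$.

\emph{One frequency.} For $\lambda\in\R^4$ we have $\mathcal D(e^{i\lambda\cdot x}g(\alpha))=e^{i\lambda\cdot x}Ag$, where
\[
Ag=\bigl((1+i\lambda_1)\cos\alpha+i\lambda_2\sin\alpha\bigr)g-\partial_*g .
\]
On $(0,\pi)$, the function $I=(\sin\alpha)^{1+i\lambda_1}e^{i\lambda_2\alpha}$ solves $AI=0$. The integral $\int_0^\pi I\sin\alpha$ is analytic in $\lambda$ and nonzero at $\lambda=0$. It is thus nonzero for a dense set of $\lambda$. Fix such a $\lambda$.

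Let $g_1=\cos\alpha/(1+i\lambda_1)$. The smooth function $r=e^{2i\alpha}-Ag_1$ vanishes at $0$ and $\pi$. The solutions of $Ag_0=r$ on $(0,\pi)$ are
\[
g_0=cI-I\int_{\pi/2}^\alpha\frac{r}{I\sin}.
\]
They are $O(\sin\alpha\,(1+|\log\sin\alpha|))$, and by the equation so are all $\partial_*^jg_0$. Choose $c$ so that $g=g_0+g_1$ satisfies $\int_0^\pi g\sin\alpha=0$. Integration by parts gives
\[
0=\int_0^\pi Ag=\int_0^\pi\bigl((2+i\lambda_1)\cos\alpha+i\lambda_2\sin\alpha\bigr)g,
\]
so also $\int_0^\pi g\cos\alpha=0$. Now cut off $g_0$ within distance $s$ of the endpoints, extend $g$ by $g(\alpha+\pi)=-g(\alpha)$, and subtract the Fourier modes $\pm1$, which tend to zero with $s$. The result is a smooth null function $g$ with $\partial_*^j(Ag-e^{2i\alpha})\to0$ uniformly as $s\to0$, for $j\le4$.

\emph{General data.} The admissible functions $E$ form a precompact set for $\|\cdot\|_*$. Each is a limit in this norm of trigonometric polynomials with frequencies in our dense set. To see this, cut off $E$, periodize with a much larger period, truncate the Fourier series, and perturb the frequencies. So there is a finite list of null functions $\Psi$, with all derivatives bounded, such that for each $E$ one of them has an error $R=\re(Ee^{2i\alpha})-\mathcal D\Psi$ with $\|R\|_*\le\eta$. This error is $\pi$-periodic with mean zero in $\alpha$.

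\emph{The origin.} We have $\mathcal D=e_\alpha\cdot\nabla_w+(\cos\alpha-\partial_*)$. The first summand lowers the degree of a polynomial in $x$ and the second preserves it. Apply Lemma~\ref{lem:poly} with $q=w$ to remove the Taylor terms of $R$ of degrees $0,1,2,3$ in turn. Each step uses one derivative $\partial_*$. We obtain a null polynomial $Q$ such that the coefficients of $Q$ and $\partial_*Q$ are $O(\eta)$, and $|R-\mathcal DQ|\le C\eta|x|^4$ for $|x|\le1$. Thus $\Psi+\zeta Q$ has error at most $C\eta\min(|x|^4,|x|^2)\le C\eta\kappa$. Its derivatives of each order are bounded in terms of $\eta$.

Finally multiply by $\zeta(x/R')$. For $|x|\ge R'$ the error is at most $C_\eta+|x|$, which is at most $\eta\kappa$ when $R'$ is large. Since $\eta$ was arbitrary, the lemma follows.
\end{proof}

The next lemma selects the shape of the unit circles.

\begin{lemm}\label{lem:hardy}
For every $\eta>0$ there are a smooth $\pi$-periodic function $h$ with mean zero and a compactly supported null family $\psi_\tau$ such that
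\[
\varphi_\tau=(3h(\tau)z-F[P])\cdot e_\tau+\psi_\tau
\quad\text{and}\quad
b_\tau=h'(\tau-\theta)-D_\tau^\perp\varphi_\tau
\]
satisfy
\begin{gather}
|h(\tau-\theta)-D_\tau\varphi_\tau-\kappa|\le\eta\kappa,\label{eq:hardy1}\\
b_\tau(0)=0,\qquad \tfrac76\av{|\nabla b_\tau(0)|^2}<3\av{h'^2}.\label{eq:hardy2}
\end{gather}
\end{lemm}

\begin{proof}
We have $D_\tau(F[P]\cdot e_\tau)=\kappa+\re(Ee^{2i\tau})$, where $E$ and its derivatives are $O(1+|x|)$. By Lemma~\ref{lem:approx}, we can add a null family to $-F[P]\cdot e_\tau$ to obtain $\varphi^0_\tau$ with $|D_\tau\varphi^0_\tau+\kappa|\le\eta\kappa/2$. The family $\nabla\varphi^0_\tau(0)\cdot z$ is killed by $D_\tau$, and it is null because $\nabla F[P](0)=0$. Subtracting it, we may assume that $\nabla\varphi^0_\tau(0)=0$.

The infimum of $\int u^2g'^2/\int g^2$ over $C_c^\infty(0,\infty)$ is $1/4$, as one sees by cutting off $u^{-1/2}$ slowly in $\log u$. Choose a function with quotient less than $1/2$. Every nontrivial combination $g$ of $17$ of its dilates with disjoint supports has the same quotient. For one such combination, the moments of $g(u)/u$ of orders $0,\dots,15$ vanish. Then $g=-u\gamma_0^{(16)}$ with $\gamma_0\in C_c^\infty(0,\infty)$, and
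\begin{equation}\label{eq:gap}
\int(ug'-g)^2=\int u^2g'^2+2\int g^2<\frac52\int g^2 .
\end{equation}
For small $s>0$, define on $[0,\pi]$
\[
\gamma=s^{43/3}\,\partial^8(\partial^2+1)(\partial^2+9)(\partial^2+25)\bigl[\gamma_0(\cdot/s)\bigr],
\]
and extend by $\gamma(\tau+\pi)=-\gamma(\tau)$. Put
\[
h=\gamma\cos-\gamma'\sin,\qquad
a_1=h'+\gamma\sin+\gamma'\cos,\qquad
a_2=(\gamma'+\gamma''')\sin\cos .
\]
The function $\gamma$ has no Fourier modes of order at most $5$. Hence $h$, $a_1$ and $a_2$ have none of order at most $3$.

Let $p_0$ be an even, smooth, compactly supported function equal to $u^2/2$ on $[-1,1]$, and let $p(u)=s^{3/2}p_0(s^{-3/4}u)$. Define
\[
\phi_\tau=a_2(\tau)\bigl(p(n_\tau\cdot(z-e_0))-p(n_\tau\cdot e_0)\bigr),\qquad G=2\av{\phi_\tau e_\tau},
\]
\[
\varphi^1_\tau=e^t\gamma(\tau-\theta)+a_1(\tau)\,z\cdot n_\tau+\phi_\tau-G\cdot e_\tau .
\]
The family $\varphi^1$ is null, and $D_\tau\varphi^1_\tau=h(\tau-\theta)-D_\tau G\cdot e_\tau$.

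We estimate $\nabla G=2\av{a_2\,p'(n_\tau\cdot(z-e_0))\,e_\tau\otimes n_\tau}$. Since $\av{|a_2|}=O(s^{-2/3})$ and $p'=O(s^{3/4})$, it is $O(s^{1/12})$ everywhere. It vanishes for $|z-e_0|\le s^{3/4}$, because $a_2$ has no modes of order at most $3$. For $|z-e_0|\le1$, move the at most $17$ derivatives off $\gamma_0(\cdot/s)$ by integration by parts. This gives $\nabla G=O(s^{43/3}\cdot s\cdot s^{-12})=O(s^{10/3})$. Altogether,
\[
|\nabla G|\le Cs^{1/12}\min(|z-e_0|^4,1)\le Cs^{1/12}\kappa .
\]
Thus $\varphi=\varphi^0+\varphi^1$ satisfies \eqref{eq:hardy1} when $s$ is small.

Let $b^1_\tau=h'(\tau-\theta)-D_\tau^\perp\varphi^1_\tau$. Note that $h'=-(\gamma+\gamma'')\sin$. At $x=0$, our choices of $a_1$ and $a_2$ give
\[
b^1_\tau=0,\qquad
D^\perp_\tau b^1_\tau=-h''\cos-(\gamma+\gamma'')\cos^2-a_2=0,\qquad
D_\tau b^1_\tau=h'\cos-h''\sin .
\]
As $s\to0$, the function $s^{2/3}h'(su)$ converges smoothly to $g(u)$. Hence
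\[
\pi s^{1/3}\av{h'^2}\to\int g^2,\qquad
\pi s^{1/3}\av{|\nabla b^1_\tau(0)|^2}\to\int(ug'-g)^2 .
\]
The contribution of $\varphi^0$ to $b_\tau$ vanishes at $0$ and does not depend on $s$. Since $\frac76\cdot\frac52<3$, inequality \eqref{eq:gap} gives \eqref{eq:hardy2} for small $s$.

Fix such an $s$. The family $\psi_\tau=\varphi_\tau-(3h(\tau)z-F[P])\cdot e_\tau$ is null, and $e^{-t}\psi_\tau$ and $\nabla\psi_\tau$ are bounded. Multiplying it by $\zeta(x/R)$ changes $D_\tau\varphi_\tau$ by a bounded amount, and only where $|x|\ge R$. For large $R$ this preserves \eqref{eq:hardy1}, which held with room to spare.
\end{proof}

\section{Tangent planes and supporting functionals}\label{sec:construction}

Fix $\Lambda>1$. Put $\eta=c_0/10$, where $c_0\in(0,1)$ is the absolute constant in \eqref{eq:variance} below, and take $h,\psi,\varphi,b$ from Lemma~\ref{lem:hardy}. By \eqref{eq:hardy2}, the quadratic form $\frac32\av{h'^2}\theta^2-\frac7{12}\av{(\nabla b_\tau(0)\cdot w)^2}$ has positive trace. So there are real numbers $c_1,c_2$ and $c_3>0$ with
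\begin{equation}\label{eq:trace}
\tfrac32\av{h'^2}\theta^2-\tfrac7{12}\av{(\nabla b_\tau(0)\cdot w)^2}+c_1(t^2-\theta^2)+c_2t\theta=c_3|w|^2 .
\end{equation}
For small $\eps>0$, define
\begin{gather*}
\chi_1=-P_1-\eps(c_1t^2+c_2t\theta)\zeta,\qquad \chi=e^{-\eps P_0}+\eps\chi_1,\\
W=1-k[e^{-\eps P_0}-\eps P_1],\qquad [x]=\min(1+|x|,\eps^{-1/2}).
\end{gather*}
We have $W=(1+O(\eps))\eps\kappa$ on every fixed bounded set, and $W=1-e^{-\eps P_0}+O(\eps)$ everywhere. Hence
\begin{equation}\label{eq:W}
W\ \text{is comparable to}\ \min(\eps\kappa_0,1),\ \text{with absolute constants.}
\end{equation}
The first derivatives of $\chi$ are $O(\eps[x])$, and its higher derivatives are $O(\eps)$.

Unless stated otherwise, constants may now depend on the choices above, but not on $\eps$ or on the objects chosen after $\eps$. The symbol $o(1)$ refers to $\eps\to0$ and is uniform in the same sense.

\subsection{The foliated space}
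Let $S$ be a closed oriented hyperbolic surface. Its unit tangent bundle $T^1S$ carries the geodesic, horizontal and vertical fields $\mathsf X,\mathsf H,\mathsf V$, with $[\mathsf V,\mathsf X]=\mathsf H$ and $[\mathsf X,\mathsf H]=-\mathsf V$. Let $M=T^1S\times(\R/100\mathbb Z)$, with last coordinate $\mathsf c$. For $|\mathsf c|\le10$ put
\[
\mathsf E_1=-\mathsf X-(1-\mathsf c^2)\partial_{\mathsf c},\qquad
\mathsf E_2=\mathsf H+\mathsf c\mathsf V,\qquad
\mathsf E_3=\mathsf V,\qquad \mathsf E_4=\partial_{\mathsf c}.
\]
Extend the two coefficient functions smoothly to obtain a frame on $M$. For $|\mathsf c|\le10$ we have $[\mathsf E_1,\mathsf E_2]=\mathsf c\mathsf E_2$. Let $M_j=\{2-j\le\mathsf c\le1+j\}$ for $j=1,2,3$.

Given $\delta>0$, equip $M$ with the Riemannian metric for which the fields $\delta\mathsf E_i$ are orthonormal, and let $d$ be its distance. For $m\in M$ put
\[
\Theta_m(x)=\exp(t\delta\mathsf E_1)\exp(\theta\delta\mathsf E_2)\exp(y_1\delta\mathsf E_3)\exp(y_2\delta\mathsf E_4)\,m .
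\]
As $\delta\to0$, the frame converges in these coordinates to the standard frame, and $\Theta^{-1}_{\Theta_m(x')}\Theta_m(x)\to x-x'$. Both limits hold smoothly on bounded sets, uniformly in $m$. We always take $\delta$ sufficiently small in terms of $\eps$. The \emph{chart at $m$} is $\Theta_m$ restricted to $|x|\le1/\eps$. If $m\in M_3$, then $\delta\mathsf E_1=\partial_t$ in this chart. By the bracket relation, $\delta\mathsf E_2$ is a multiple of $\partial_\theta$, and it equals $\partial_\theta$ at $x=0$.

Suppose that $Y$ is a smooth map from $M$ to a vector space $V$ with a $2$-form $\omega$. Let $T_m\colon\R^2\to V$ have columns $(Y+\delta\mathsf E_1Y)(m)$ and $\delta\mathsf E_2Y(m)$, and let $\Pi_m$ be its image. In the chart at $m\in M_3$, put
\[
Z(x)=\omega(T_m)^{-1/2}e^t\,Y(\Theta_m(x)),\qquad \xi(x,\sigma)=D_\sigma Z(x)\in\Pi_{\Theta_m(x)} .
\]
Part (a) below gives $\omega(T_m)=1+O(\eps^{10})$, so this makes sense.

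\begin{prop}\label{prop:model}
For small $\eps$ and sufficiently small $\delta$, there are a finite-dimensional Euclidean space $V$, a $2$-form with $|\omega(v,v')|\le|v||v'|$, and a smooth map $Y\colon M\to V$ with the following properties in the chart at each $m\in M_3$.
\begin{enumerate}[label=(\alph*)]
\item $\omega(Y(\Theta_mx),Y(\Theta_mx'))=\sin(\theta'-\theta)\chi(x-x')+O(\eps^{10})$, with six derivatives in each variable. If $m'$ lies outside the chart, then $\omega(T_me_\sigma,T_{m'}e_{\sigma'})=O(\eps^{10})$.
\item $\xi(x,\sigma)\cdot\xi(x',\sigma')=\cos(\sigma-\sigma')e^{-\eps P_0(x-x')}+O(\sqrt\eps)$, and the first derivatives of $\xi$ are $O(1)$.
\item There is a linear map $\phi\mapsto\hat\phi\in V^*$ on test functions in the chart, smooth in $m$, such that $\hat\phi\circ Z$ and $\phi$ have the same $3$-jet at $0$. If $\phi$ is supported in $\{|x|\le R\}$ and $\|\phi\|_{C^{10}}\le1$, then $|\hat\phi|\le C_R\eps^{-1/4}$. In this case $\hat\phi\circ Y$ is within $C_R\eps^{10}$ in $C^6(M)$ of $(e^{-t}\phi)\circ\Theta_m^{-1}$, extended by zero.
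\end{enumerate}
Moreover, any finitely many smooth functions on $M$, chosen after $\delta$, can be required to have the form $f\circ Y$ with $f\in V^*$.
\end{prop}

\begin{proof}
We first work in the real Hilbert space $L^2(M,\mathbb C)\oplus H^{-10}(M)$. A suitable multiple $G$ of $e^{i\theta}e^{-2\eps P_0}$ satisfies
\[
\int_{\R^4}\overline{G(x-x_0)}\,G(x'-x_0)\,dx_0=e^{i(\theta'-\theta)}e^{-\eps P_0(x-x')}.
\]
Cut off $G$ so far out that this holds up to $\eps^{10}$ with the required derivatives. Let $Y_0(m)\in L^2(M,\mathbb C)$ be the function $m_0\mapsto G(\Theta_{m_0}^{-1}m)$, and let $\omega_0$ be the imaginary part of the Hermitian product. As $\delta\to0$, the Hermitian products of the values of $Y_0$ converge smoothly to the displayed integral. They vanish for points beyond a distance that is independent of $\delta$.

Let $Y_1(m)\in H^{-10}(M)$ be $\eps^{1/4}$ times the Dirac mass at $m$. The Sobolev inequalities on $M$ are uniform in $\delta$, so $\|Y_1\|_{C^7}\le C\eps^{1/4}$. Let $A(m,m')$ be the antisymmetric part of the kernel $(-\chi_1\sin\theta)(\Theta_{m'}^{-1}m)$. Its derivatives are bounded, and it is supported within bounded distance of the diagonal. By Schur's test, it defines a bounded form on $H^{-10}(M)$, uniformly in $\eps$ and $\delta$. Let $\omega_1$ be $\sqrt\eps$ times this form. Then $\omega_1$ has norm at most $1$, and $\omega_1(Y_1(m),Y_1(m'))=\eps A(m,m')$.

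The map $(Y_0,Y_1)$ and the form $\omega_0\oplus\omega_1$ satisfy (a) and (b). Pairing the second summand with $\eps^{-1/4}(e^{-t}\phi)\circ\Theta_m^{-1}$ gives the estimates in (c). Since $M$ is compact, we can approximate $(Y_0,Y_1)$ arbitrarily well in $C^6$ by a smooth map into a finite-dimensional subspace. Restrict the form and the functionals to this subspace. Append sufficiently small multiples of the prescribed functions as further orthogonal coordinates, which the form and the functionals ignore. All estimates persist.

It remains to match jets. On the span of the functions $\zeta x^i$ with $|i|\le3$, the map sending the $3$-jet of $\phi$ to that of $\hat\phi\circ Z$ is $I+O(\eps^{10})$. Its inverse supplies a correction to $\hat\phi$ that is linear in $\phi$, is smooth in $m$, and preserves the estimates.
\end{proof}

\subsection{The unit circles}
Put $N_0=(1-2\eps h)^{-1/2}$, so that $\av{N_0^{-2}}=1$. For $s=(m,\tau)$ let
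\[
v(s)=\frac{T_me_\tau}{\omega(T_m)^{1/2}N_0(\tau)}.
\]
For fixed $m$, these vectors bound a symmetric convex domain in $\Pi_m$ of $\omega$-area $\pi$, which defines a norm on $\Pi_m$. In the chart at $m$, let $N(x,\sigma)$ be the resulting norm of $\xi(x,\sigma)$, and put
\[
K(x,x')=\tfrac12\bigl(\omega(\partial_1Z(x),\partial_2Z(x'))+\omega(\partial_1Z(x'),\partial_2Z(x))\bigr).
\]
Then $K(0,0)=1$, and
\begin{equation}\label{eq:N}
N(0,\sigma)=N_0(\sigma),\qquad \av{N(x,\tau)^{-2}}=K(x,x)^{-1}.
\end{equation}
Also $N(x,\sigma)=N_0(\sigma-\theta)+O(\eps^{10})$ in $C^4$.

Define $F=F_m\colon V\to\R^2$ by $F(v)=(\omega(v,\partial_2Z(0)),-\omega(v,\partial_1Z(0)))$. Then
\[
\nabla(F\circ Z)(0)=I,\qquad \dv(F\circ Z)=2K(\cdot,0).
\]
By (a), $\omega(Z(x),Z(x'))$ is approximated by $\det(z,z')\chi(x-x')$. Differentiating this kernel gives, with five derivatives,
\begin{equation}\label{eq:FK}
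\nabla(F\circ Z)=\nabla F[\chi]+O(\eps^{10}),\qquad K(x,x')=k[\chi](x-x')+O(\eps^{10}).
\end{equation}
In particular,
\begin{equation}\label{eq:dF}
\nabla(F\circ Z)=\chi I+O(\eps[x]).
\end{equation}

\begin{prop}\label{prop:support}
There are functionals $f_s\in V^*$, smooth in $s=(m,\tau)\in M_3\times\mathbb S^1$, of the form
\begin{equation}\label{eq:f}
f_{m,\tau}=N_0(\tau)^3\,(F_m\cdot e_\tau+\eps\Psi_\tau).
\end{equation}
Here $\Psi_\tau=\hat\phi_\tau$ for a null family $\phi_\tau$ with uniformly bounded support and $C^{10}$ norm. The function $d_\tau(x,\sigma)=N(x,\sigma)-f_{m,\tau}(\xi(x,\sigma))$ satisfies $d_\tau(0,\tau)=0$ and
\begin{equation}\label{eq:defect}
d_\tau(x,\sigma)\ge(1-2\eta)W(x)+c\bigl(|\sigma-\tau|^2+\eps^2\min(|x|^2,1)\bigr).
\end{equation}
Moreover, $|f_s|=1+o(1)$, and $f_s(v(s'))=o(1)$ if the base point of $s'$ lies in $M_3$ outside the chart at $m$.
\end{prop}

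\begin{proof}
Start with $\phi_\tau=\psi_\tau$. On a fixed bounded set, $f_{m,\tau}\circ Z=z\cdot e_\tau+\eps\varphi_\tau+O(\eps^2)$, and so
\begin{equation}\label{eq:expand}
d_\tau(x,\sigma)=1-\cos(\sigma-\tau)+\eps\bigl(h(\sigma-\theta)-D_\sigma\varphi_\tau\bigr)+O(\eps^2)
\end{equation}
in $C^4$. We add to $\eps\phi_\tau$ three null families of polynomials in $(z-e_0,y)$, multiplied by $\zeta$. They have degrees $1,2,3$ and coefficients $O(\eps^2)$, so \eqref{eq:expand} remains valid. All choices below are smooth in $m$.

The linear correction arranges that $\nabla(f_{m,\tau}\circ Z)(0)=N_0e_\tau+N_0'n_\tau$. It is $O(\eps^2)$ because $\nabla\varphi_\tau(0)=he_\tau+h'n_\tau$. It is null because integration by parts gives
\[
2\av{N_0^{-3}\,e_\tau\otimes(N_0e_\tau+N_0'n_\tau)}=\av{N_0^{-2}}I=\nabla(F\circ Z)(0).
\]
Now $d_\tau$ and $\partial_\sigma d_\tau$ vanish at $(0,\tau)$.

Next consider $\Delta_\tau(x)=N_0(\tau)^{-3}d_\tau(x,\tau)$. Its mean is $\av{N_0^{-3}N(x,\tau)}-K(x,0)$, regardless of null corrections. Expand $N^{-2}$ about $N_0$ and use \eqref{eq:N}:
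\[
\av{\Delta_\tau}=1-K(x,0)+\tfrac12\bigl(1-K(x,x)^{-1}\bigr)+\tfrac32\av{N_0^{-4}(N-N_0)^2}+O(|x|^3).
\]
Since $K$ is symmetric, this has no linear term. The linear term of $\Delta_\tau$ is $O(\eps^2)$ by \eqref{eq:hardy1} and \eqref{eq:expand}. We remove it with a quadratic correction from Lemma~\ref{lem:poly}.

On $\{y=0\}$, the quadratic term of $\Delta_\tau$ has coefficients $O(\eps^2)$, again by \eqref{eq:hardy1}. By the last display and \eqref{eq:FK}, its mean is
\[
\eps^2\bigl(\tfrac32\av{h'^2}\theta^2+c_1(t^2-\theta^2)+c_2t\theta\bigr)+O(\eps^3|w|^2).
\]
A cubic correction from Lemma~\ref{lem:poly} changes this term into any other $\pi$-periodic one with the same mean. By \eqref{eq:trace}, we can make it
\begin{equation}\label{eq:hess}
\eps^2\bigl(\tfrac7{12}(\nabla b_\tau(0)\cdot w)^2+c_3|w|^2\bigr)+O(\eps^3|w|^2).
\end{equation}
This completes the definition of $f_s$.

Put $u=\sigma-\tau\in[-\pi,\pi]$. We first prove \eqref{eq:defect} for $|x|\ge R$, where $R$ is large and independent of $\eps$. There $\chi=e^{-\eps P_0}\in[0,1]$, and \eqref{eq:dF} gives
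\[
d_\tau=1-\chi\cos u+O(\eps[x])\ge(1-\eta)(1-\chi)+\tfrac\eta2(1-\cos u)-C\eps[x].
\]
Since $1-\chi=W+O(\eps)$ and $\eps[x]\le C(R^{-1}+\sqrt\eps)W$, the estimate follows.

Now let $|x|\le R$, and put $p=\partial_\sigma d_\tau(x,\tau)=\eps b_\tau(x)+O(\eps^2|x|)$. Because $p=O(\eps)$ and $\frac7{12}>\frac12$,
\[
d_\tau(x,\sigma)=d_\tau(x,\tau)+pu+1-\cos u+O(\eps u^2)\ge d_\tau(x,\tau)-\tfrac7{12}p^2+cu^2 .
\]
By \eqref{eq:hardy1}, \eqref{eq:expand} and \eqref{eq:hess},
\[
d_\tau(x,\tau)-\tfrac7{12}p^2\ge(1-\eta)\eps\kappa+\eps^2\bigl(c_3|w|^2-C|y||x|-C|x|^3-C\eps|x|^2\bigr).
\]
On this bounded set $|y|^2+|x|^4\le C\kappa$, so the last bracket is at least $c|x|^2-C\kappa$. This proves \eqref{eq:defect} for small $\eps$. The final assertions follow from Proposition~\ref{prop:model} and the identity $F\cdot e_\tau=\omega(\cdot,\xi(0,\tau+\pi/2))$.
\end{proof}

\section{The norm}\label{sec:norm}

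\subsection{A convex hull}
Let $\mathbb B$ be the closed Euclidean unit ball of $V$, and let $\mathsf n_s$ be the Euclidean unit vector with $f_s(\mathsf n_s)=|f_s|$. For a small $\rho>0$ we use two kinds of \emph{generators}:
\begin{itemize}
\item the vectors $g=v(s')+\rho(\mathsf u-\mathsf n_{s'})$, with $s'\in M_2\times\mathbb S^1$ and $\mathsf u\in\mathbb B$;
\item the vectors in $\Lambda^{-1/2}\mathbb B$.
\end{itemize}
We regard generators as labelled by these data. One of the first kind has the same base point as $s'$. One of the second kind has the formal base point $\infty$. Let $B_1$ be the convex hull of all generators. It is symmetric, and $\Lambda^{-1/2}\mathbb B\subset B_1\subset(1+o(1))\mathbb B$.

Let $s\in M_3\times\mathbb S^1$. Generators of the second kind satisfy $1-f_s(g)\ge c$. For those of the first kind,
\[
1-f_s(g)\ge1-f_s(v(s'))+\tfrac12\rho|f_s|\bigl(|\mathsf u-\mathsf n_s|^2-|\mathsf n_s-\mathsf n_{s'}|^2\bigr).
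\]
By Proposition~\ref{prop:support}, $|\mathsf n_s-\mathsf n_{s'}|^2$ is bounded by a multiple of $1-f_s(v(s'))$. The multiple may depend on all the choices so far, but not on $\rho$. We can therefore fix $\rho\le\eps^{10}$ so small that
\begin{equation}\label{eq:thick}
1-f_s(g)\ge(1-\eta)\bigl(1-f_s(v(s'))\bigr),\qquad |g-v(s')|^2\le\eps^{10}(1-f_s(g)).
\end{equation}
In particular $f_s\le1$ on $B_1$. For $m\in M_2$, it follows that the section $B_1\cap\Pi_m$ is bounded by the curve $v(m,\cdot)$ and has $\omega$-area $\pi$.

\subsection{The calibration inequality}

\begin{prop}\label{prop:calib}
If $\eps$ is small, then every plane $\Pi$ for which $B_1\cap\Pi$ has $\omega$-area at least $\pi$ equals $\Pi_m$ for some $m\in M_2$.
\end{prop}

\begin{proof}
Use the norm with unit ball $B_1$. For each unit vector $v\in\Pi$, choose a probability measure $\nu_v$ on the generators with barycenter $v$. By Carath\'eodory's theorem and measurable selection, we can do this measurably in $v$.

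Fix a smooth, concave, nondecreasing function $\varpi$ with $\varpi(u)=u$ for $u\le1$ and $\varpi'(u)=0$ for $u\ge2$. Put $\ell(m,m')=\varpi(\eps d(m,m')^2)$, and let $\ell=\max\varpi$ if either point is $\infty$. We evaluate $\ell$ on generators through their base points. It satisfies the triangle inequality up to a factor $2$.

\smallskip
\emph{Step 1: localization.} For any two generators,
\[
|\omega(g,g')|\le1+C\eps-c\,\ell(g,g').
\]
This follows from \eqref{eq:dF} if one base point lies in the chart at the other. It follows from Proposition~\ref{prop:model}(a) for more distant points of $M$, and from $|\omega(g,g')|\le|g||g'|$ if a base point is $\infty$. With $v_1,v_2$ from \eqref{eq:santalo}, we obtain $\iint\ell\,d\nu_{v_1}d\nu_{v_2}\le C\eps$. Hence some $m\in M_2$ satisfies
\begin{equation}\label{eq:central}
\int\ell(m,\cdot)\,d(\nu_{v_1}+\nu_{v_2})\le C\eps .
\end{equation}

Consider any $m\in M_3$ satisfying such a bound, and work in its chart. Call a generator \emph{inner} if its base point lies in the chart. The form $\beta=\omega-F^*\det$ vanishes when either argument lies in $\Pi_m$. Thus the functions
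\[
\beta_{jk}(x,x')=\beta(\partial_jZ(x),\partial_kZ(x'))
\]
vanish if $x=0$ or $x'=0$. We claim that
\begin{equation}\label{eq:beta}
\beta_{jk}=O(\eps[x][x']),\quad\text{with five derivatives in each variable.}
\end{equation}
Indeed, up to $O(\eps^{10})$, these functions are mixed derivatives of
\[
\det(z,z')\chi(x-x')-\det(F[\chi](x),F[\chi](x')).
\]
Every term containing a derivative of $\chi$ obeys the bound. The other terms are bounded multiples of $\chi(x-x')-\chi(x)\chi(x')$. This function is bounded and vanishes if $x=0$ or $x'=0$. Its first derivatives are $O(\sqrt\eps)$ and its second derivatives are $O(\eps)$. This proves \eqref{eq:beta}.

By \eqref{eq:central}, each $\nu_{v_i}$ gives mass $O(\eps)$ to the non-inner generators, and $\int[x]^2d\nu_{v_i}\le C$ over the inner ones. Therefore $\beta(v_1,v_2)=O(\eps)$ and $\Psi_\tau(v_i)=O(1)$. In particular $\det(Fv_1,Fv_2)\ge1/2$. So $L=(F|_\Pi)^{-1}$ exists, its columns are bounded combinations of $v_1$ and $v_2$, and $\omega(L)=1+\beta(L)=1+O(\eps)$. Put
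\[
N_L(\tau)=\|Le_\tau\|,\qquad E_\tau=N_L(\tau)-f_{m,\tau}(Le_\tau)\ge0,\qquad E=\av{E_\tau}.
\]
Our hypothesis on $\Pi$ reads
\begin{equation}\label{eq:hyp}
(1+\beta(L))\av{N_L^{-2}}\ge1 .
\end{equation}
By \eqref{eq:f}, $N_L=1+E_\tau+O(\eps)$. Since $N_L$ is bounded and uniformly Lipschitz, we conclude that
\begin{equation}\label{eq:small}
E\le C\eps,\qquad \sup E_\tau=o(1),\qquad N_L=1+o(1).
\end{equation}

\smallskip
\emph{Step 2: the choice of center.} Write $\nu_\tau$ for $\nu_v$ with $v=Le_\tau/N_L(\tau)$. The probability measure
\[
\bar\nu=\av{N_L^{-2}\nu_\tau}/\av{N_L^{-2}}
\]
is the average of the $\nu_v$ with respect to sector area in $B_1\cap\Pi$. It therefore does not depend on $m$. Since $\ell(m,g)\le C(\eps+1-f_{m,\tau}(g))$, we have $\int\ell(m,\cdot)\,d\bar\nu\le C\eps$.

Replace the point $m\in M_2$ found above by a minimizer over $M$ of this integral. The new point is at bounded distance from the old one. It lies in $M_3$ and satisfies \eqref{eq:central} with a larger constant. From now on, all notation refers to it.

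Let $\nu^*$ be the distribution of base points under $\varpi'(\eps d(m,\cdot)^2)\bar\nu$, viewed in the chart. It has mass $1-O(\eps)$ and is supported in $\{|x|\le2\eps^{-1/2}\}$. Minimality says that its barycenter in Riemannian normal coordinates is zero. For small $\delta$, those coordinates differ from $x$ by at most $\eps^5|x|$. Thus
\begin{equation}\label{eq:center}
\Bigl|\int x\,d\nu^*\Bigr|\le\eps^5\int|x|\,d\nu^* .
\end{equation}
We will show that $E=0$.

\smallskip
\emph{Step 3: moment estimates.} To an inner generator associate the pair $(x,\sigma)$ with $v(s')=\xi(x,\sigma)/N(x,\sigma)$. Let $\mu_\tau$ be the distribution of this pair under the inner part of $N_L(\tau)\nu_\tau$, multiplied by $1/N(x,\sigma)$. By Proposition~\ref{prop:support} and \eqref{eq:thick},
\begin{equation}\label{eq:rep}
Le_\tau=\int\xi\,d\mu_\tau+r_\tau,\qquad |r_\tau|\le C(E_\tau+\eps^5\sqrt{E_\tau}).
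\end{equation}
Let $\mu=\mu_\tau\,d\tau/2\pi$, and let $\bar\mu$ be its $x$-marginal. By \eqref{eq:small}, $\bar\mu$ has density $1+o(1)$ with respect to the distribution of inner base points under $\bar\nu$. Put $D=\int\min(|x|^2,\eps^{-1})\,d\bar\mu$. From \eqref{eq:defect} and \eqref{eq:thick},
\begin{equation}\label{eq:moments}
(1-3\eta)\int W\,d\bar\mu\le E,\qquad\int|\sigma-\tau|^2d\mu\le CE,\qquad D\le CE/\eps^2 .
\end{equation}
By \eqref{eq:W} and the Cauchy--Schwarz inequality on $\{|x|\le1\}$, we also have $D\le C\sqrt{E/\eps}\le C$.

We need two estimates for functions $u$ on the chart. First, suppose that $u(0)=0$, that $|u|\le[x]^2$, and that $u$ has $C^2$ norm at most $1$ on the unit ball. Then $u$ differs from $\varpi'(\eps d^2)\,du(0)x$ by $O(\min(|x|^2,\eps^{-1}))$. Hence \eqref{eq:center} gives
\begin{equation}\label{eq:A}
\Bigl|\int u\,d\bar\mu\Bigr|\le CD+o(1)\sqrt D\le\min\bigl(C,\,o(1)\sqrt E/\eps\bigr).
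\end{equation}

Second, let $\mathbf M$ be the $x$-marginal of the matrix-valued measure $2e_\tau\otimes e_\sigma\,d\mu$. Fix $\eta'\in(0,1)$, to be chosen independently of $\eps$. We display the dependence of constants on $\eta'$, while $o(1)$ terms may depend on it. If the derivatives of $u$ of orders $0,\dots,5$ are bounded by $[x]$, we claim that
\begin{equation}\label{eq:B}
\Bigl|\int u\,d(\mathbf M-I\bar\mu)\Bigr|\le C\eta'E/\eps+C_{\eta'}\sqrt E .
\end{equation}
Replacing $e_\sigma$ by $e_\tau$ costs $C\int[x]|\sigma-\tau|\,d\mu\le C\sqrt E$. It remains to bound the integrals of $u\cos2\tau$ and $u\sin2\tau$. Apply Lemma~\ref{lem:approx}, with accuracy $\eta'$, to either function multiplied by $\zeta(4\eps x)$. We obtain a null family $\phi_\tau$ such that $D_\tau\phi_\tau$ differs from the original function by at most $C\eta'W/\eps$. For $|x|\le\max(R_{\eta'},1/\eta')$ this is the conclusion of the lemma. Beyond that radius, $\phi_\tau=0$ and $[x]\le C\eta'W/\eps$.

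Since $L$ is linear, $\av{\hat\phi_\tau(Le_\tau)}=0$. By Proposition~\ref{prop:model}(c),
\[
|\hat\phi_\tau(\xi(x,\sigma))-D_\tau\phi_\tau(x)|\le C_{\eta'}\bigl(|\sigma-\tau|+\eps^{10}\min(|x|,1)\bigr),
\qquad|\hat\phi_\tau|\le C_{\eta'}\eps^{-1/4}.
\]
Together with \eqref{eq:small}, \eqref{eq:rep} and \eqref{eq:moments}, this gives $|\int D_\tau\phi_\tau\,d\mu|\le C_{\eta'}\sqrt E$. The claim \eqref{eq:B} follows.

Finally, averaging \eqref{eq:rep} against $2e_\tau$ expresses the columns of $L$ as
\begin{equation}\label{eq:columns}
L_i=\sum_j\int\partial_jZ\,d\mathbf M_{ij}+\bar r_i,\qquad|\bar r_i|\le C(E+\eps^5\sqrt E).
\end{equation}

\smallskip
\emph{Step 4: a lower bound for $\beta(L)$.} Let $T=\nabla Z(0)$, so that $FT=FL=I$. By \eqref{eq:f},
\[
N_L-N_0=E_\tau+\eps N_0^3\,\Psi_\tau((L-T)e_\tau).
\]
We have $\Psi_\tau\circ(L-T)=\Psi'_\tau\circ L$, where $\Psi'_\tau=\Psi_\tau\circ(I-TF)$. The functions $\partial_j(\Psi'_\tau\circ Z)$ vanish at $0$ and are bounded with five derivatives. So \eqref{eq:A}, \eqref{eq:B} and \eqref{eq:columns} give $\Psi'_\tau(L_i)=o(1)\sqrt E/\eps$. With \eqref{eq:small}, this yields $\av{(N_L-N_0)^2}=o(E)$. Since $\Psi$ is null,
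\[
\av{N_L^{-2}}=1-2\av{N_0^{-3}E_\tau}+o(E)=1-(2+o(1))E .
\]
Now \eqref{eq:hyp} gives
\begin{equation}\label{eq:lower}
\beta(L)\ge(2-o(1))E .
\end{equation}

\smallskip
\emph{Step 5: an upper bound for $\beta(L)$.} By Proposition~\ref{prop:model}(b), the distance from $L_i-\bar r_i$ to $\Pi_m$ is at most
\[
C\int|\xi(x,\sigma)-\xi(0,\sigma)|\,d\mu\le\min\bigl(o(1),\,C\sqrt E/\eps\bigr).
\]
The remainders in \eqref{eq:columns} therefore contribute $o(E)$ to $\beta(L)$, and
\[
\beta(L)=\sum_{j,k}\iint\beta_{jk}\,d\mathbf M_{1j}\,d\mathbf M_{2k}+o(E).
\]
Write $\mathbf M=I\bar\mu+(\mathbf M-I\bar\mu)$. By \eqref{eq:beta}, we can apply \eqref{eq:A} or \eqref{eq:B} in each variable in turn. The terms containing $\mathbf M-I\bar\mu$ sum to at most
\[
C\eps\Bigl(\frac{\eta'E}\eps+C_{\eta'}\sqrt E\Bigr)
\Bigl(\min\bigl(C,o(1)\sqrt E/\eps\bigr)+\frac{\eta'E}\eps+C_{\eta'}\sqrt E\Bigr)
\le(C\eta'+o(1))E .
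\]
With $G=\nabla(F\circ Z)-I$, the remaining term is
\[
\iint\beta_{12}\,d\bar\mu\,d\bar\mu
=\iint\bigl(K(x,x')-K(x,0)-K(x',0)+1\bigr)d\bar\mu\,d\bar\mu-\det\int G\,d\bar\mu .
\]
The determinant is $o(E)$, by \eqref{eq:A} applied to $G/\eps$. By \eqref{eq:FK}, the integrand on the right equals $W(x)+W(x')-W(x-x')$ up to an error that is $O(\eps^2)$ with two derivatives in each variable. This error vanishes if $x=0$ or $x'=0$, so by \eqref{eq:A} it also contributes $o(E)$. Thus
\begin{equation}\label{eq:upper}
\beta(L)\le2\int W\,d\bar\mu-\iint W(x-x')\,d\bar\mu\,d\bar\mu+(C\eta'+o(1))E .
\end{equation}

\smallskip
\emph{Step 6: conclusion.} Let $\bar x$ be the barycenter of $\nu^*$. By \eqref{eq:center}, $|\bar x|^2\le C\eps^{10}D=o(E)$. For $|x|\le4\eps^{-1/2}$, Jensen's inequality for $\kappa_0$ and \eqref{eq:W} give
\[
W(x)\le C_1\eps\bigl(\kappa_0(x-\bar x)+|\bar x|^2\bigr)\le C_2\int W(x-x')\,d\nu^*(x')+o(E),
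\]
with absolute constants $C_1,C_2$. The outer inequality also holds for larger $|x|$, because $W(x-x')$ is then bounded below on the support of $\nu^*$. Since $\nu^*\le2\bar\mu$, there is an absolute constant $c_0\in(0,1)$ with
\begin{equation}\label{eq:variance}
\iint W(x-x')\,d\bar\mu\,d\bar\mu\ge c_0\int W\,d\bar\mu-o(E).
\end{equation}
Combining \eqref{eq:moments}, \eqref{eq:lower}, \eqref{eq:upper} and \eqref{eq:variance}, we find
\[
2E\le\Bigl(\frac{2-c_0}{1-3\eta}+C\eta'+o(1)\Bigr)E .
\]
The fraction is less than $2$ because $\eta=c_0/10$. Choosing first $\eta'$ and then $\eps$ small forces $E=0$. By \eqref{eq:defect} and \eqref{eq:thick}, the measures $\nu_\tau$ are then concentrated on the generators $v(m,\tau)$ with base point $m$. Hence $m\in M_2$ and $\Pi=\Pi_m$.
\end{proof}

\subsection{Smoothing}
The use of small tangent balls to produce a smooth convex body with prescribed contact goes back to Ghomi \cite{Gho}. For the construction of norms around the unit tangent vectors of a Finsler manifold, see also \cite{BI11}.

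\begin{prop}\label{prop:smooth}
Let $K_0\subset M_1$ be compact. There is a smooth and uniformly convex norm on $V$, within a factor $\Lambda$ of a Euclidean norm, for which $\omega$ is a calibration whose calibrated planes are exactly the $\Pi_m$ with $m\in K_0$.
\end{prop}

\begin{proof}
The support function of $B_1$ is $H=\rho|\cdot|+H_0$, where
\[
H_0(f)=\max\Bigl\{\max_{s'\in M_2\times\mathbb S^1}f(v(s')-\rho\mathsf n_{s'}),\ (\Lambda^{-1/2}-\rho)|f|\Bigr\}
\]
is convex and even. Let $\mathcal C$ be the set of positive multiples of the $f_s$ with $s\in K_0\times\mathbb S^1$. For $f=f_s$, apply \eqref{eq:thick} with $\mathsf u=\mathsf n_s$. Together with Proposition~\ref{prop:support}, it shows that the inner maximum is attained only at $s'=s$ and is nondegenerate. This maximum also exceeds the second entry. By the implicit function theorem, $H_0$ is smooth on an open cone $\mathcal U\supset\mathcal C$, and $dH(f_s)=v(s)$.

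Average $H_0$ over rotations, using smooth probability densities that concentrate at the identity. This gives smooth, even, convex, $1$-homogeneous functions $H_j$ on $V^*\setminus\{0\}$. They converge to $H_0$ uniformly on the unit sphere and locally in $C^2$ on $\mathcal U$. Choose positive numbers $a_j\to0$ with $H_j-a_j|\cdot|\le H_0$.

Choose smooth, even, $0$-homogeneous functions $\zeta_1,\zeta_2$ with values in $[0,1]$, such that $\zeta_1$ is supported in $\mathcal U$ and equals $1$ near $\mathcal C$, while $\zeta_2$ vanishes exactly on $\mathcal C$. Put
\[
\widetilde H=\rho|\cdot|+\zeta_1H_0+(1-\zeta_1)(H_j-a_j|\cdot|)-a_j\zeta_2|\cdot| .
\]
For large $j$, the Hessian of $\widetilde H$ is at least $\rho/2$ in the directions tangent to the unit sphere. On the support of $\zeta_1$ this follows from $C^2$ convergence, and elsewhere from the convexity of $H_j$. So $\widetilde H$ is the support function of a symmetric convex body $B$ with smooth, positively curved boundary. It is as close to $B_1$ as we wish, which gives the bound $\Lambda$.

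Since $\widetilde H\le H$, we have $B\subset B_1$, and $\omega$ is a calibration by Proposition~\ref{prop:calib}. For $s\in K_0\times\mathbb S^1$ we have $v(s)=d\widetilde H(f_s)\in B$, so $\Pi_m$ is calibrated for $m\in K_0$. Conversely, a calibrated plane is some $\Pi_m$ with $m\in M_2$ and $B\cap\Pi_m=B_1\cap\Pi_m$. Then $\widetilde H=H$ at $f_{m,0}$, so $f_{m,0}$ is a positive multiple of some $f_s$ with $s\in K_0\times\mathbb S^1$. Thus $f_s$ attains its maximum on $B_1$ at $v(m,0)$, and Proposition~\ref{prop:support} gives $s=(m,0)$.
\end{proof}

\section{The collapsing disk}\label{sec:proofs}

We now fix $\eps$ and $\delta<1$ as above. Constants in this section may depend on the whole construction.

\subsection{The surface}
Let $\mathsf g_r$ be the geodesic flow on $T^1S$, and let $\mathsf v_\vartheta$, $\vartheta\in\mathbb S^1$, be the unit vectors at a fixed point of $S$. For $r\ge1$, define
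\[
\iota(r,\vartheta)=(\mathsf g_r\mathsf v_\vartheta,\coth r)\in M_1,\qquad u_0(r,\vartheta)=e^{-r/\delta}\,Y(\iota(r,\vartheta)).
\]
We have $\partial_r\iota=-\mathsf E_1$. By the Jacobi equation, $\partial_\vartheta\iota=\sinh r\,\mathsf H+\cosh r\,\mathsf V=\sinh r\,\mathsf E_2$. Therefore
\begin{equation}\label{eq:du}
\Bigl(-\partial_ru_0,\ \frac{\partial_\vartheta u_0}{\sinh r}\Bigr)=\delta^{-1}e^{-r/\delta}\,T_{\iota(r,\vartheta)} .
\end{equation}
The union $K_0$ of the image of $\iota$ and $\{\mathsf c=1\}$ is compact. We give $V$ the norm from Proposition~\ref{prop:smooth} for this set.

It remains to specify the functions in the last sentence of Proposition~\ref{prop:model}. Choose a smooth map $G=(G_1,G_2)\colon T^1S\to\R^2$ with $G(\mathsf v_\vartheta)=e_\vartheta$, and let $\phi(r)=\exp(e-e^r)$. For $i=1,2$ and $j=1,2,3$, put
\[
U_{ij}(\mathsf v,\coth r)=e^{r/\delta}\bigl(\phi(r)G_i(\mathsf g_{-r}\mathsf v)\bigr)^j .
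\]
The derivatives of $\mathsf g_{-r}$, and those of $r$ with respect to $\mathsf c=\coth r$, grow at most exponentially in $r$. Hence $U_{ij}$ extends smoothly by zero to $\mathsf c\le1$. Cut it off beyond $\mathsf c=2$. We prescribe these six functions and the constant $1$. Thus $Y$ never vanishes, and there are $p_{ij}\in V^*$ with $p_{ij}\circ Y=U_{ij}$. Writing $p=(p_1,p_2)=(p_{11},p_{21})$, we have
\begin{equation}\label{eq:p}
p\circ u_0=\phi(r)e_\vartheta,\qquad p_{ij}\circ u_0=(p_i\circ u_0)^j .
\end{equation}
Moreover, all $p_{ij}$ vanish on $\Pi_m$ when $\mathsf c(m)=1$.

Let $\Sigma$ be the image of $u_0$ together with the origin, and let $\Gamma=u_0(\{r=1\})$. By \eqref{eq:p}, $p$ maps $\Sigma$ homeomorphically onto $\overline\D$. The inverse $\Phi\colon\overline\D\to\Sigma$ is smooth away from $0$. So $\Gamma$ is a smooth Jordan curve, and $\Sigma\setminus\{0\}$ is a smooth embedded surface. It is calibrated by \eqref{eq:du}. This is Theorem~\ref{thm:surface}(i).

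Since $\|u_0\|$ is comparable to $e^{-r/\delta}$, the area of $\Sigma\cap B(0,R)$ is comparable to
\[
\int_{\delta\log(1/R)}^\infty e^{-2r/\delta}\sinh r\,dr,
\]
and hence to $R^{2-\delta}$. This is Theorem~\ref{thm:surface}(ii).

Put $a_0=\tanh(1/2)$. The coordinate $a_0\coth(r/2)e_\vartheta$ identifies $\{r\ge1\}$ with the annulus $A=\{a_0<|\cdot|\le1\}$, and it is conformal for $dr^2+\sinh^2r\,d\vartheta^2$. By \eqref{eq:du}, $u_0$ has bounded distortion on $A$, and its derivative is $O(e^{r-r/\delta})$. Extended by zero, it is a Lipschitz map on $\overline\D$ spanning $\Gamma$. By \eqref{eq:stokes}, the least area of a disk spanning $\Gamma$ is therefore $\Area(u_0)=\int_\Sigma\omega$.

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:surface}]
Only Theorem~\ref{thm:surface}(iii) remains. Let $u$ be any solution, reflected if necessary so that it orients $\Gamma$ as $u_0$ does. Then $\int u^*\omega=\Area(u)$. By \eqref{eq:qc} and Proposition~\ref{prop:smooth}, at almost every point either $du=0$, or $du$ maps onto a plane $\Pi_m$ with $m\in K_0$ and $\omega(du)>0$.

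Put $q=p\circ u$ and $J=\det dq$. Then $J\ge0$ almost everywhere. On the set $\Omega=\{J>0\}$, the image of $du$ is the tangent plane of $\Sigma$ at a point $\Phi(a)$, where $a\in\overline\D\setminus\{0\}$. By \eqref{eq:p}, the relations $dp_{ij}=ja_i^{j-1}dp_i$ hold on this plane, and they determine $a$ measurably. Almost everywhere outside $\Omega$, all $d(p_{ij}\circ u)$ vanish.

The $2$-form
\[
\Xi=\bigl(p_1^2\,dp_1-p_1\,dp_{12}+\tfrac13dp_{13}\bigr)\wedge dp_2+p_2\,dp_1\wedge dp_{12}
\]
on $V$ is closed. Its pullback by $u$ has density $(q_1-a_1)^2J$ on $\Omega$ and vanishes elsewhere. Its pullback by $u_0$ vanishes. So \eqref{eq:stokes} gives $q_1=a_1$ almost everywhere on $\Omega$. The same argument with the two coordinates exchanged gives $q_2=a_2$. Hence
\begin{equation}\label{eq:chain}
q\in\overline\D\setminus\{0\}\quad\text{and}\quad du=d\Phi(q)\,dq\qquad\text{almost everywhere on }\Omega .
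\end{equation}
Again by \eqref{eq:stokes},
\begin{equation}\label{eq:degree}
q_*(J\,\mathcal L^2)=\mathcal L^2|_\D .
\end{equation}
It follows that $\Area(u|_\Omega)=\mathcal H^2(\Sigma)=\Area(u)$. By \eqref{eq:qc}, $du=0$ almost everywhere outside $\Omega$. In particular, $u$ is locally constant on the open set $\{|q|>1\}$, which must therefore be empty.

Let $Q=q^{-1}(0)$, a compact subset of $\D$. Suppose that $\overline\D\setminus Q$ has a component $O$ that does not contain $\partial\D$. Then $q\in W^{1,2}_0(O)$, so $\int_OJ=0$ and $du=0$ on $O$. This gives $q=0$ on $O$, which is absurd. Hence $\overline\D\setminus Q$ is connected. By \eqref{eq:chain} and the boundary values, $u=\Phi\circ q$ on this set. So $u=0$ on $\partial Q$. As $du=0$ almost everywhere on $Q$, we get $u=0$ on $Q$. Thus $u=\Phi\circ q$ everywhere and $Q=u^{-1}(0)$. By \eqref{eq:degree}, the image of $u$ is $\Sigma$.

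The map $u_0^{-1}\circ u\colon\D\setminus Q\to A$ is nonconstant. It is quasiregular by \eqref{eq:qc} and the bounded distortion of $u_0$. Nonconstant planar quasiregular maps are open and satisfy the area formula \cite{AIM}. By \eqref{eq:degree}, almost every point of $A$ has exactly one preimage, so openness implies injectivity. The map is proper as a map into the interior of $A$. It is therefore a quasiconformal homeomorphism onto this interior.

Consequently, $\D\setminus Q$ is a ring domain of finite modulus. This means that $Q$ is a nonseparating continuum with more than one point.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:branch}]
We use the surgery from the proof of \cite[Theorem 1.4]{CR}. Let $u$ be a solution, let $Q=u^{-1}(0)$, and let $E$ be a nondegenerate cell-like set. Take a conformal map $f\colon\widehat{\mathbb C}\setminus E\to\widehat{\mathbb C}\setminus Q$. Take also a conformal map $g$ from $\D$ onto the component of $\widehat{\mathbb C}\setminus f^{-1}(\partial\D)$ that contains $E$.

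Extend $u\circ f\circ g$ by zero over $g^{-1}(E)$. The extension is continuous on $\overline\D$. A continuous map that is constant on a compact set and of class $W^{1,2}$ on its complement is of class $W^{1,2}$ with the same energy \cite[Lemma 6.1]{CR}. By conformal invariance, the extension has the same area and energy as $u$. It is therefore a solution, and by Theorem~\ref{thm:surface}(iii) its branch set is $g^{-1}(E)$.

If $E$ is a closed disk, this solution is constant on an open set. So is the induced energy-minimizing parametrization of its intrinsic disk. That disk is geodesic and satisfies a quadratic isoperimetric inequality \cite{LW18}. Its boundary is a chord-arc curve because $\Gamma$ is smooth. For such a disk, each of the three properties in the corollary would force every energy-minimizing parametrization to be a homeomorphism \cite[Theorems 1.2 and 1.3]{CR}.
\end{proof}

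\end{document}
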